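\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Gopt}{G_{\mathrm{opt}}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Magnetic spectral bounds on arbitrary plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen and Siudeja showed that among starlike plane domains of area $A$ carrying a fixed magnetic flux, the disk maximizes $\sum_{j=1}^n\Phi(\lambda_jA/G)$. Here the $\lambda_j$ are the magnetic Dirichlet eigenvalues, $\Phi$ is concave and increasing, and $G\geq1$ is built from the radius function. We obtain such a bound on every open set of finite area, with a factor whose excess over $1$ is optimal up to an absolute constant. If $G_*$ denotes the nonmagnetic Faber--Krahn ratio, then the best factor lies between $G_*$ and $\min\{1+C_*(G_*-1),\frac{11}{2}G_*\}$. The constant $C_*$ is independent of the domain, the flux and $n$. The natural guess $C_*=1$ is false: necessarily $C_*\geq2$.
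\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection*{Overview}
Two plane regions have the same area and enclose the same magnetic flux, and one of them is a disk. How far can the energy levels of the other region rise above those of the disk? For starlike regions, Laugesen and Siudeja \cite{LS15} bounded the ratio of the eigenvalue sums by a factor computed from the radius function. That factor has no meaning on general domains. Even on starlike domains it can be enormous while the spectrum stays under control.

We show that on every domain the question is governed by the ground state energy in the absence of a field. Writing $\beta$ for the flux and $\Omega^*$ for the disk with the same area as $\Omega$, we prove
\[
\frac{\sum_{j=1}^n\lambda_j(\Omega,\beta)}{\sum_{j=1}^n\lambda_j(\Omega^*,\beta)}-1
\leq C_*\left(\frac{\lambda_1(\Omega,0)}{\lambda_1(\Omega^*,0)}-1\right)
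\qquad\text{for all $n\geq1$ and $\beta\in\R$,}
\]
where $C_*$ is an absolute constant. Both sides vanish for a disk. The choice $n=1$, $\beta=0$ shows that on each individual domain the right side can be improved at most by the factor $C_*$.

\subsection*{Formulating the problem}
Let $\Omega\subset\R^2$ be a nonempty open set of finite area $A$. It need not be bounded or connected, and its boundary is arbitrary. The Dirichlet realization of
\[
\Big(i\nabla+\frac{\beta}{2A}(-x_2,x_1)\Big)^{2}
\]
has discrete spectrum $0<\lambda_1\leq\lambda_2\leq\cdots$, where $\lambda_j=\lambda_j(\Omega,\beta)$. The products $\lambda_jA$ do not change when $\Omega$ is translated or dilated, or when $\beta$ changes sign. With $\D$ the unit disk, the smallest factor that works for all eigenvalue sums and all fluxes is
\[
\Gopt(\Omega)=\sup_{n\geq1,\ \beta\in\R}\ \frac{A\sum_{j=1}^n\lambda_j(\Omega,\beta)}{\pi\sum_{j=1}^n\lambda_j(\D,\beta)} .
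\]

The main theorem of \cite{LS15} concerns $\Omega=\{re^{i\theta}:0\leq r<R(\theta)\}$ with $R$ positive and Lipschitz. It states that $\Gopt\leq G=\max\{G_0,G_1\}$, where
\[
G_0=1+\frac1{2\pi}\int_0^{2\pi}\Big(\frac{R'}{R}\Big)^2d\theta,\qquad
G_1=\frac{2\pi}{A^2}\int_\Omega|x|^2\,dx .
\]
We work instead with the \emph{Faber--Krahn ratio}
\[
G_*(\Omega)=\frac{\lambda_1(\Omega,0)A}{\pi j_0^2},
\]
where $j_0\approx2.4048$ is the first positive zero of the Bessel function $J_0$. By the Faber--Krahn theorem, $G_*\geq1$, with equality only when $\Omega$ is a disk up to a set of capacity zero.

\section{\bf Main results}

\subsection*{Dirichlet boundary conditions}

\begin{theorem}[Dirichlet magnetic Laplacian]\label{th:main}
There is an absolute constant $C_*$ such that every nonempty open set $\Omega\subset\R^2$ of finite area satisfies
\[
G_*\ \leq\ \Gopt\ \leq\ \widehat G:=\min\Big\{1+C_*(G_*-1),\ \tfrac{11}{2}G_*\Big\}.
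\]
Consequently, for each $\beta\in\R$, each $n\geq1$ and each concave increasing $\Phi:\R_+\to\R$, the functional
\[
\sum_{j=1}^n\Phi\big(\lambda_jA/\widehat G\big)
\]
is maximal for the disk among all such sets. If $\Phi$ is strictly increasing, then every maximizer is a disk up to a set of capacity zero.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. Taking $\Phi(a)=a^s$ with $0<s\leq1$, or $\Phi(a)=\log a$, gives upper bounds on power sums and products. Taking $\Phi(a)=-a^{s}$ with $s<0$, or $\Phi(a)=-e^{-ta}$, gives lower bounds on the spectral zeta function and the heat trace.

Any upper bound on $G_*$ may be substituted into $\widehat G$. Three classical bounds give purely geometric factors that equal $1$ on centered disks:
\begin{itemize}
\item $G_*\leq G_0$ on Lipschitz starlike domains \cite{PS51};
\item $G_*\leq A/(\pi\dot r^2)$ on simply connected domains with maximal conformal radius $\dot r$ \cite{PS51};
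\item $G_*\leq1+\big(J_1(j_0)^{-2}-1\big)\big(\frac{L^2}{4\pi A}-1\big)$ on Jordan domains of perimeter $L$ \cite{PW61}.
\end{itemize}
Thus $\widehat G-1\leq C_*(G-1)$ whenever $G$ is defined. No reverse estimate holds: the next two results show that $(G-1)/(\widehat G-1)$ is unbounded both far from the disk and near it. On an individual starlike domain $G$ may still be the smaller number, and then one can use $\min\{G,\widehat G\}$.

\subsection*{The size of the constant}
The ideal statement would be $\Gopt=G_*$. Its case $\beta=0$, $n=3$ is the Payne--P\'olya--Weinberger conjecture that the disk maximizes $(\lambda_2+\lambda_3)/\lambda_1$; see \cite{LTZ} for a recent account. In the presence of a field the ideal statement fails, even for smooth starlike domains.

\begin{theorem}[Lower bound on the constant]\label{th:two}
For each $g\in(1,2)$ there are smooth starlike domains $\Omega_k$ with
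\[
G_*(\Omega_k)\to g,\qquad G(\Omega_k)\to\infty,\qquad \liminf_{k\to\infty}\Gopt(\Omega_k)\geq3-\frac2g>g .
\]
Hence Theorem~\ref{th:main} requires $C_*\geq2$.
\end{theorem}

The reason is that when the lowest Landau level is full, any loss of usable area pushes particles into the next level, whose energy is three times as large. The proof is in Section~\ref{sec:pert}.

\subsection*{Perturbations of the disk}
For a real function $p$ on $\T=\R/2\pi\mathbb Z$ with Fourier coefficients $\widehat p(m)$, put
\[
[p]^2=\sum_{m\in\mathbb Z}|m|\,|\widehat p(m)|^2 .
\]

\begin{corollary}[Nearly circular domains]\label{co:near}
There are absolute constants $\e_0,C>0$ such that if $\|P\|_\infty+\|P'\|_\infty\leq\e_0$, then the domain $\{re^{i\theta}:0\leq r<1+P(\theta)\}$ satisfies
\[
\Gopt\leq1+C[P]^2 .
\]
\end{corollary}

For $P=\e\cos m\theta$ with $m\e$ small, this gives $\widehat G-1\leq Cm\e^2$, whereas $G-1$ has size $m^2\e^2$. Laugesen and Siudeja found the $H^{1/2}$ seminorm in a formal expansion of the ground state energy, and asked for an inequality that reflects the expansion \cite[Section 2]{LS15}. The corollary supplies that seminorm, uniformly in $n$ and $\beta$, although not the exact coefficients.

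\subsection*{The Pauli operator}
Let $\lambda_j^P$ be the Dirichlet eigenvalues of the planar Pauli operator.

\begin{corollary}[Dirichlet--Pauli operator]\label{co:pauli}
The conclusions of Theorem~\ref{th:main} about $\sum\Phi(\lambda_jA/\widehat G)$ hold with $\lambda_j^P+|\beta|/A$ in place of $\lambda_j$.
\end{corollary}

\subsection*{Related work, and what is new}
The closest result is that of \cite{LS15}, which built on \cite{LLR12,LS14}. From those papers we take the plan of transplanting disk eigenfunctions by an area preserving map and then applying majorization. Our map is different, because a map that is linear on rays carries boundary oscillations all the way to the origin. Recently Krej\v ci\v r\'ik and Sannipoli \cite{KS} gave P\'olya-type upper bounds for the magnetic ground state energy of convex domains.

For zero field, and in all dimensions, Bucur, Lamboley, Nahon and Prunier \cite{BLNP} proved that the sum over each eigenvalue cluster of the ball changes at most linearly in the Faber--Krahn deficit. Their estimate is two-sided and rests on free boundary regularity. In the plane, their constant for the cluster starting at index $k$ is of order $k^{11}$ divided by a spectral gap. Also for zero field, Kalaj \cite{Ka} studies the stability of regularized traces, and Baur \cite{Ba} computes second variations of eigenvalue sums at the disk. Our estimate is one-sided and planar. Its new feature is a relative error that is uniform in the number of eigenvalues and in the field.

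Brasco, De Philippis and Velichkov \cite{BDV} reduced the sharp quantitative Faber--Krahn inequality to a torsion problem, and then to nearly spherical sets. Guerra, Machado and Ramos \cite{GMR} gave an effective proof by comparing the level sets of the torsion function with moving balls. Lemma~\ref{le:level} below is a planar argument of the same kind, based on Hurwitz's Fourier proof of the isoperimetric inequality. We combine it with Lipschitz truncation \cite{AF}. In Section~\ref{sec:landau}, the lower bound goes back to \cite{ELV,FLW}, and the upper bound is a form of the averaged variational principle; compare \cite{CLPS,HPS}.

\subsection*{Open problems}
We have not found the best value of $C_*$. The proof of Theorem~\ref{th:main} uses no compactness argument, but tracking its constants would give a very large number. Is $\Gopt\leq2G_*-1$? Does the factor $G_*$ itself suffice when $n=1$? Our method says nothing about the Neumann theorem of \cite{LS15}.

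\section{\bf Landau levels and the explicit bound}\label{sec:landau}

In the proofs we fix the field strength $B\geq0$ rather than the flux; on sets of area $\pi$ one has $B=\beta/\pi$. Write
\[
D=i\nabla+\tfrac B2(-x_2,x_1),\qquad H=D^2 .
\]
Let $\lambda_j^B(\Omega)$ be the Dirichlet eigenvalues of $H$, and put
\[
S_n^B(\Omega)=\sum_{j=1}^n\lambda_j^B(\Omega),\qquad S_n=S_n^B(\D).
\]
The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. In this section $\Omega$ is bounded.

If $Hu=\lambda u$ and $\chi$ is a real cutoff function, then testing the equation against $\chi^2u\in H^1_0$ gives the localization formula
\begin{equation}\label{eq:ims}
\int|D(\chi u)|^2\,dx=\lambda\int\chi^2|u|^2\,dx+\int|\nabla\chi|^2|u|^2\,dx .
\end{equation}

\begin{lemma}\label{le:var}
Suppose $v_k\in H^1_0(\Omega)$ satisfy $\sum_k\|v_k\|^2<\infty$ and $\sum_k|\langle v_k,f\rangle|^2\leq\|f\|^2$ for all $f\in L^2(\Omega)$. Then
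\[
S_n^B(\Omega)\leq\sum_k\|Dv_k\|^2+\lambda_n^B(\Omega)\Big(n-\sum_k\|v_k\|^2\Big).
\]
\end{lemma}

\begin{proof}
Take orthonormal eigenfunctions $f_j$ on $\Omega$, with eigenvalues $\lambda_j$, and let $c_j=\sum_k|\langle v_k,f_j\rangle|^2\in[0,1]$. Then
\[
\sum_k\big(\|Dv_k\|^2-\lambda_n\|v_k\|^2\big)=\sum_j(\lambda_j-\lambda_n)c_j\geq\sum_{j\leq n}(\lambda_j-\lambda_n).\qedhere
\]
\end{proof}

Let $\ell(\nu)$ be the piecewise linear function that agrees with $\nu^2$ at the nonnegative integers. If $\nu$ has fractional part $\vartheta$, then $\ell(\nu)=\nu^2+\vartheta(1-\vartheta)$. Since $\vartheta(1-\vartheta)\leq(1+\vartheta)^2/8$, we have
\begin{equation}\label{eq:ell}
\max\{1,\nu\}\leq\ell(\nu)/\nu\leq\min\big\{1+\nu,\ \max\{1,\tfrac98\nu\}\big\}.
\end{equation}

\begin{lemma}\label{le:landau}
Let $B>0$.
\begin{itemize}
\item[(a)] $S_n^B(\Omega)\geq nB\,\ell(\nu)/\nu$, where $\nu=2\pi n/(B|\Omega|)$.
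\item[(b)] If $0\neq\varphi\in H^1_0(\Omega)$ is real and $|\varphi|\leq1$, then
\[
\frac{S_n^B(\Omega)}{n}\leq\frac{\|\nabla\varphi\|^2}{\|\varphi\|^2}+B\,\frac{\ell(\nu)}{\nu},\qquad\text{where }\nu=\frac{2\pi n}{B\|\varphi\|^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The space $L^2(\R^2)$ has an orthonormal basis $\{e_{km}\}_{k,m\geq0}$ with $He_{km}=(2k+1)Be_{km}$ and $\sum_m|e_{km}(x)|^2=B/2\pi$ for all $k$ and $x$. Put $\vartheta_k=\min\{1,(\nu-k)_+\}$, so that $\sum\vartheta_k=\nu$ and $\sum(2k+1)\vartheta_k=\ell(\nu)$.

(a) Extend the first $n$ eigenfunctions by zero. Their total mass is $n$. By Bessel's inequality, their mass in any one Landau level is at most $B|\Omega|/2\pi=n/\nu$. The energy is least when the levels are filled from the bottom, and then it equals $(n/\nu)B\ell(\nu)$.

(b) Apply Lemma~\ref{le:var} to the functions $\sqrt{\vartheta_k}\,\varphi e_{km}$, whose total mass is $n$, and compute their energies by \eqref{eq:ims}.
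\end{proof}

Part (a) and the diamagnetic inequality give
\begin{equation}\label{eq:lower}
\lambda_1^B(\Omega)\geq B,\qquad S_n\geq n\max\{j_0^2,B,2n\}.
\end{equation}
Next let $u$ be a real normalized ground state of $-\Delta$ on $\Omega$, with eigenvalue $\lambda=\lambda_1^0(\Omega)$. Domination by the free heat kernel gives $\|u\|_\infty^2\leq e^{2\lambda t}/(8\pi t)$, which equals $e\lambda/4\pi$ at $t=1/(2\lambda)$. With $\varphi=u/\|u\|_\infty$ in part (b) we therefore have $B\nu\leq e\lambda n/2$, and so by \eqref{eq:ell},
\begin{equation}\label{eq:upper}
S_n^B(\Omega)/n\leq\lambda+\min\Big\{B+\tfrac12e\lambda n,\ \max\{B,\tfrac9{16}e\lambda n\}\Big\}.
\end{equation}
Estimates \eqref{eq:lower} and \eqref{eq:upper} extend to $B=0$ by continuity.

We draw two conclusions. First, since every eigenvalue is at least $B$,
\begin{equation}\label{eq:single}
\lambda_n^B(\Omega)-B\leq\frac{S_{2n}^B(\Omega)-2nB}{n}\leq8n\,\lambda_1^0(\Omega).
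\end{equation}
Second, if $|\Omega|\leq\pi$ then $\lambda\geq j_0^2$, and \eqref{eq:lower} and \eqref{eq:upper} yield
\begin{equation}\label{eq:far}
S_n^B(\Omega)\leq\Big(1+\frac{9ej_0^2}{32}\Big)\frac{\lambda}{j_0^2}\,S_n\leq5.43\,\frac{\lambda_1^0(\Omega)}{j_0^2}\,S_n .
\end{equation}

\section{\bf Eigenfunctions of the disk}

Use polar coordinates $y=se^{i\phi}$ on $\D$. Choose the first $n$ orthonormal eigenfunctions in the form $u_j=f_j(s)e^{im_j\phi}$ with $f_j$ real, and set
\[
\rho=\sum_{j=1}^n|u_j|^2,\qquad\rho_1=\sum_{j=1}^n|Du_j|^2 .
\]

\begin{lemma}\label{le:density}
For all $n\geq1$ and $B\geq0$,
\[
\rho\leq CS_n/n\ \text{ on }\D,\qquad\rho\leq CS_n(1-s^2)^2\ \text{ on }\D,\qquad\rho_1\leq CS_n\ \text{ for }s\geq\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\lambda_n^B(\D)$. Then $\Lambda\geq\max\{B,j_0^2\}$, and \eqref{eq:lower} and \eqref{eq:single} give $\Lambda\leq B+Cn\leq CS_n/n$.

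Fix $y\in\D$, and let $N$ be the part of $\D$ within distance $\frac12\Lambda^{-1/2}\leq\frac14$ of $y$. Every $u$ in the span of $u_1,\dots,u_n$ satisfies
\begin{equation}\label{eq:elliptic}
\Lambda^{-1/2}|u(y)|+\Lambda^{-1}|Du(y)|\leq C\sum_{k=0}^2\Lambda^{-k}\|H^ku\|_{L^2(N)} .
\end{equation}
To see this, center the gauge at $y$ and dilate by $\sqrt\Lambda$. The field strength becomes $B/\Lambda\leq1$, and the domain becomes a disk of radius greater than $2$, on whose boundary both $u$ and $Hu$ vanish. The local $H^4$ estimate up to the boundary therefore holds with an absolute constant, and $H^4$ embeds into $C^1$.

The right side of \eqref{eq:elliptic} is at most $3C\|u\|$. Maximizing over unit vectors $u$ in the span gives $\rho\leq C\Lambda$ and $\rho_1\leq C\Lambda^2$. This proves the first claim. It also proves the third claim when $n\geq B/1000$, because then $\Lambda\leq Cn$.

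Suppose $n<B/1000$, so that $\Lambda\leq CB$. We show that the eigenfunctions concentrate near the center. Regard $y$ as a complex variable. For $u=e^{-Bs^2/4}g\in H^1_0(\D)$, integration by parts gives
\begin{equation}\label{eq:dbar}
\int_\D\big(|Du|^2-B|u|^2\big)\,dy=4\int_\D e^{-Bs^2/2}|\overline\partial g|^2\,dy .
\end{equation}
Take $\e=1/100$ and $g=y^m\min\{1,(1-s)/\e\}$ for $m=0,\dots,n-1$. The resulting trial functions have distinct angular momenta. For each of them the right side of \eqref{eq:dbar} is at most $Ce^{-B(1-\e)^2/2}$. Integration over $\e/2<s<\e$ shows that $\|u\|^2\geq C^{-1}200^{-2n}e^{-B\e^2/2}$. Hence
\[
\Lambda-B\leq C\,200^{2n}e^{-B/2+B/100}.
\]
Now apply \eqref{eq:dbar} to $u_j$ and use $4\int|\overline\partial g|^2=\int|\nabla g|^2\geq j_0^2\int|g|^2$. We find
\[
j_0^2\int_\D e^{Bs^2/2}|u_j|^2\,dy\leq e^{B/2}(\Lambda-B).
\]
Since $2\log200<10.6$, it follows that
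\[
\int_{s\geq1/4}|u_j|^2\,dy\leq C\,200^{2n}e^{B/100-B/32}\leq Ce^{-B/100}.
\]
By \eqref{eq:elliptic} applied to each $u_j$, we conclude that $\rho_1\leq CnB^2e^{-B/100}\leq Cn\leq CS_n$ for $s\geq\frac12$. The third claim is proved.

Finally, $\sqrt\rho$ vanishes at $s=1$ and $|\partial_s\sqrt\rho|\leq\sqrt{\rho_1}$. This gives the second claim for $s\geq\frac12$. For $s\leq\frac12$ it follows from the first claim.
\end{proof}

\section{\bf An area preserving transformation}\label{sec:map}

We use the coordinates $\xi=|x|^2$ and $\theta=\arg x$, in which $dx=\frac12d\xi\,d\theta$. For a small Lipschitz function $p$ on $\T$ with mean zero, let
\[
\Omega_p=\{\xi<1+p(\theta)\},\qquad d(x)=1+p(\theta)-\xi .
\]
This domain has area $\pi$. The map constructed below damps the $m$th boundary mode within distance about $1/|m|$ of the boundary, which is the source of the seminorm $[p]$.

\begin{proposition}\label{pr:map}
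There is an absolute constant $\kappa>0$ with the following property. If $p$ has mean zero and $\|p'\|_\infty\leq\kappa$, then there is an area preserving map $T:\Omega_p\to\D$, bi-Lipschitz with an absolute constant, such that
\begin{equation}\label{eq:dist}
1-|T(x)|^2\leq2d(x).
\end{equation}
Further, there is a real Lipschitz function $\omega$ such that the unitary operator $Uw=e^{i\omega}\,w\circ T$ satisfies
\begin{equation}\label{eq:form}
\int_{\Omega_p}|DUw|^2\,dx=\int_\D\big(|Dw|^2+\mathcal E(Dw)\big)\,dy,\qquad w\in H^1_0(\D).
\end{equation}
Here $\mathcal E$ is a $y$-dependent Hermitian form on $\mathbb C^2$ that has norm at most $C$, vanishes for $|y|\leq\frac12$, and obeys
\begin{equation}\label{eq:error}
\sum_{j=1}^n\int_\D\mathcal E(Du_j)\,dy\leq C[p]^2S_n .
\end{equation}
\end{proposition}

\begin{proof}
We define $T$ through a generating function. Let $\mathcal P$ be the primitive of $p$ with mean zero. Fix $\varrho\in C_c^\infty(\R)$ with integral $1$, and a smooth function $\eta$ with $\eta(1)=1$ that vanishes on $[0,\frac14]$. For $0\leq\zeta\leq1$ put
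\[
Q(\zeta,\theta)=\eta(\zeta)\int_\R\mathcal P\big(\theta-(1-\zeta)t\big)\varrho(t)\,dt,\qquad q=|Q|+|\nabla Q|+|\nabla^2Q| .
\]
Differentiation under the integral gives $q\leq C\kappa$. For any derivative of $Q$ of order at most two, the $m$th Fourier coefficient in $\theta$ is bounded by
\[
C|m|\,|\widehat p(m)|\sum_{k=0}^2\big|\widehat\varrho^{\,(k)}\big((1-\zeta)m\big)\big| .
\]
Squaring and integrating in $\zeta$ gains a factor $1/|m|$. Hence
\begin{equation}\label{eq:q}
\iint q^2\,d\zeta\,d\theta\leq C[p]^2 .
\end{equation}

Define $T(x)=y=\sqrt\zeta\,e^{i\phi}$ by the relations
\[
\xi=\zeta+Q_\theta(\zeta,\theta),\qquad\phi=\theta+Q_\zeta(\zeta,\theta).
\]
For small $\kappa$ we have $J:=1+Q_{\zeta\theta}\in[\frac12,\frac32]$. So $\xi$ increases with $\zeta$, from $0$ to $1+p(\theta)$, and $\phi$ increases with $\theta$. Thus $T$ is a bi-Lipschitz bijection, and it is the identity for $\zeta\leq\frac14$. It preserves area because
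\[
d\xi\wedge d\theta=J\,d\zeta\wedge d\theta=d\zeta\wedge d\phi .
\]
Also $d(x)=\int_\zeta^1J(\zeta',\theta)\,d\zeta'\geq\frac12(1-\zeta)$, which is \eqref{eq:dist}.

The vector potentials on the two domains are the one-forms $\frac B2\xi\,d\theta$ and $\frac B2\zeta\,d\phi$. Their difference is $d\omega$, where $\omega=\frac B2(Q-\zeta Q_\zeta)$. So if $X,Y$ are the radial and angular components of $Dw$, then
\[
|DUw|^2=g_{11}|X|^2+2g_{12}\Real(X\overline Y)+g_{22}|Y|^2,
\]
where $g_{11}=|\nabla s|^2$, $g_{12}=s\nabla s\cdot\nabla\phi$ and $g_{22}=s^2|\nabla\phi|^2$, with gradients taken in $x$. This proves \eqref{eq:form}, with $\mathcal E$ given by the matrix $(g_{ik})-I$.

We have $\nabla\zeta=J^{-1}(\nabla\xi-Q_{\theta\theta}\nabla\theta)$ and $\nabla\phi=J\nabla\theta+Q_{\zeta\zeta}\nabla\zeta$. The vectors $\nabla\xi$ and $\nabla\theta$ are orthogonal, with squared lengths $4\xi$ and $1/\xi$. Hence for $\zeta\geq\frac14$,
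\[
g_{11}=\frac{\xi}{\zeta J^2}+O(q^2),\qquad g_{22}=\frac{\zeta J^2}{\xi}+O(q^2),\qquad g_{12}=O(q).
\]
With $K=Q/\zeta-2Q_\zeta$, it follows that
\[
(g_{11}-1)J=K_\theta+O(q^2),\qquad(g_{22}-1)J=-K_\theta+O(q^2).
\]
For $w=u_j$ the components are $X=if_j'e^{im_j\phi}$ and $Y=(Bs/2-m_j/s)f_je^{im_j\phi}$. Thus $\Real(X\overline Y)=0$, while $|X|^2$ and $|Y|^2$ depend only on $\zeta$. Since $dy=\frac12J\,d\zeta\,d\theta$, the terms containing $K_\theta$ integrate to zero. The remaining terms sum to at most $C\iint_{\zeta\geq1/4}q^2\rho_1\,d\zeta\,d\theta$. Lemma~\ref{le:density} and \eqref{eq:q} now give \eqref{eq:error}.
\end{proof}

\section{\bf Domains with small Faber--Krahn deficit}\label{sec:geom}

Throughout this section $\Omega$ is a bounded open set with smooth boundary, and
\begin{equation}\label{eq:hyp}
|\Omega|\leq\pi,\qquad\lambda_1^0(\Omega)\leq j_0^2(1+\delta),\qquad0<\delta\leq\delta_0,
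\end{equation}
where $\delta_0$ is a sufficiently small absolute constant. Let $W$ solve $-\Delta W=4$ in $\Omega$ with zero boundary values, and extend it by zero. On the unit disk one would have $W=1-\xi$.

The Kohler-Jobin inequality \cite{KJ,Br} states that torsional rigidity times the square of $\lambda_1^0$ is least for a disk. In our normalization it gives
\begin{equation}\label{eq:kj}
\int W\,dx\geq\frac\pi2(1+\delta)^{-2}\geq\frac\pi2(1-2\delta).
\end{equation}
Our aim is to replace $\Omega$ by a domain $\Omega_p$, apart from a set that can be cut away cheaply.

\begin{proposition}\label{pr:geom}
After a translation of $\Omega$, there is a function $p$ of mean zero, with $\|p'\|_\infty\leq\kappa$ and $[p]^2\leq C\delta$, such that the set $E=\{x\in\Omega_p:W(x)<d(x)/10\}$ satisfies
\[
\int_E\big(1+|\nabla W|^2\big)\,dx\leq C\delta .
\]
\end{proposition}

\subsection*{Level curves of the torsion function}
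Fix $\sigma=1/10$.

\begin{lemma}\label{le:level}
After a translation of $\Omega$, the following hold.
\begin{itemize}
\item[(a)] $\displaystyle\int_{\{0<W<1/2,\ |x|<2\}}|\nabla W+2x|^2\,dx\leq C\delta$.
\item[(b)] The set where $W<\min\{\frac12,1-\xi-\sigma\}$ has area at most $C\delta$.
\item[(c)] The set $\Omega\cap\{\xi<1+\sigma\}$ has area at least $\pi-C\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the deficit of a level.} Let $\mu(t)=|\{W>t\}|$ and $r(t)=\sqrt{\mu(t)/\pi}$. On a regular level set, let $d\tau$ be arclength divided by $|\nabla W|$, and define $\Theta(t)$ by
\[
\int_{W=t}d\tau=\pi\big(1+\Theta(t)\big).
\]
The critical points of $W$ in $\Omega$ form a null set, since $\Delta W\neq0$. So by the coarea formula, $\mu$ is absolutely continuous and $-\mu'=\pi(1+\Theta)$ almost everywhere.

A regular level set consists of finitely many Jordan curves $\Gamma_i$. Let $A_i$ be the area enclosed by $\Gamma_i$, and put
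\[
\tau_i=\int_{\Gamma_i}d\tau,\qquad e_i=\int_{\Gamma_i}|\nabla W|^2\,d\tau .
\]
Number the curves so that $\tau_1$ is largest. The divergence theorem gives $\sum e_i=4\mu$. The isoperimetric and Cauchy--Schwarz inequalities give $4\pi A_i\leq\tau_ie_i$. Therefore
\begin{equation}\label{eq:comp}
4\pi\mu\leq4\pi\sum_iA_i\leq\sum_i\tau_ie_i\leq4\mu\tau_1 .
\end{equation}
So $\tau_1\geq\pi$ and $\Theta\geq0$.

Integrating over $0<t<\max W$, we have
\[
\tfrac12|\Omega|^2=\int\mu\,(-\mu')\,dt=\pi\int W\,dx+\pi\int\mu\Theta\,dt .
\]
By \eqref{eq:kj}, this implies $|\Omega|\geq\pi(1-2\delta)$ and $\int\mu\Theta\,dt\leq\pi\delta$. As long as $\mu(t)\geq\pi/8$ we thus have $\int_0^t\Theta\leq8\delta$, and so $\mu(t)\geq\pi(1-t-10\delta)$. For small $\delta_0$ this range includes all $t\leq\frac34$. Hence
\begin{equation}\label{eq:theta}
\int_0^{3/4}\Theta\,dt\leq8\delta,\qquad1-t-10\delta\leq r(t)^2\leq1-t\quad(0\leq t\leq\tfrac34).
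\end{equation}

\emph{Step 2: good levels are nearly circles.} Call a regular value $t\in(0,\frac34)$ \emph{good} if $\Theta(t)\leq\e_1$. Here $\e_1$ is a small absolute constant to be fixed in Step 3, and we assume $\delta_0\leq\e_1^2$. Until then our constants do not depend on $\e_1$.

At any regular level, $\sum_{i\geq2}\tau_i\leq\pi\Theta$ and $\tau_1\leq\pi(1+\Theta)$. Thus \eqref{eq:comp} gives $4\pi\mu\leq\pi e_1+4\pi\mu\Theta$, and we obtain
\begin{equation}\label{eq:small}
\sum_{i\geq2}\tau_i\leq\pi\Theta,\qquad\sum_{i\geq2}e_i\leq4\mu\Theta,\qquad\sum_{i\geq2}A_i\leq\mu\Theta^2 .
\end{equation}
The indicator function of $\{W>t\}$ is a signed sum of the indicators of the regions inside the $\Gamma_i$. At a good level, \eqref{eq:small} forces $\Gamma_1$ to carry the positive sign. So $\{W>t\}$ differs from the region $K_t$ inside $\Gamma_1$ by a set of area at most $\mu\Theta^2$.

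Parametrize $\Gamma_1$ counterclockwise by $\dot z=-i\nabla W(z)$, in complex notation. The period is $\tau_1$, so that
\[
z(\tau)=c(t)+\sum_{k\neq0}z_ke^{ik\alpha\tau},\qquad\alpha=2\pi/\tau_1=2+O(\Theta).
\]
By Parseval's identity,
\[
\pi\sum k^2|z_k|^2=\frac{e_1\tau_1}{4\pi}\leq\mu(1+\Theta),\qquad\pi\sum k|z_k|^2=A_1\geq\mu(1-\Theta^2).
\]
Subtracting gives $\sum_{k\neq0,1}k^2|z_k|^2\leq4\Theta$, and then $|z_1|^2=r^2+O(\Theta)$. Since $\nabla W+2(z-c)=\sum_{k\neq0}(2-k\alpha)z_ke^{ik\alpha\tau}$, we deduce
\begin{equation}\label{eq:curve}
\int_{\Gamma_1}|\nabla W+2(z-c)|^2\,d\tau\leq C\Theta .
\end{equation}
Moreover $z(\tau)$ stays within $C\sqrt\Theta$ of $c+z_1e^{i\alpha\tau}$. Hence $K_t$ lies between the disks with center $c(t)$ and radii $r(t)\pm C\sqrt\Theta$. In particular, $\{W>t\}$ differs from the disk with center $c(t)$ and radius $r(t)$ by area $O(\sqrt\Theta)$.

\emph{Step 3: the centers hardly move.} By \eqref{eq:theta} there is a regular level $t_*\in(\frac12,\frac34)$ with $\Theta(t_*)\leq32\delta$, and this level is good. Translate so that $c(t_*)=0$. The sets $\{W>t\}$ are nested and have area at least $\pi/8$. So for small $\e_1$ the disk belonging to any good level meets the disk belonging to $t_*$. Therefore $|c(t)|\leq2$, and $K_t$ lies in $\{|x|<4\}$.

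Let $Y(x)=x$ for $|x|<4$ and $Y(x)=0$ otherwise. Let $b(t)$ be the mean of $Y$ over $\{W>t\}$. The coarea formula shows that $b$ is absolutely continuous, with
\[
\mu\,b'=\int_{W=t}(b-Y)\,d\tau .
\]
At a good level, $b=c+O(\sqrt\Theta)$, and so \eqref{eq:small} gives $\mu b'=\tau_1(b-c)+O(\Theta)=O(\sqrt\Theta)$. At almost every other level, $|b'|\leq C(1+\Theta)\leq C\Theta/\e_1$. Integrating from $t_*$ and using \eqref{eq:theta}, we find $|b|\leq C(\sqrt\delta+\delta/\e_1)\leq C\sqrt\delta$ on $(0,\frac34)$. Thus at good levels,
\begin{equation}\label{eq:center}
|c(t)|\leq C\big(\sqrt\delta+\sqrt{\Theta(t)}\big).
\end{equation}

Call a point \emph{good} if it lies on the curve $\Gamma_1$ of a good level. By \eqref{eq:theta}, \eqref{eq:center} and Step 2, good points satisfy $|W+\xi-1|\leq C\sqrt{\e_1}$. Now fix $\e_1$ so that
\begin{equation}\label{eq:good}
|W+\xi-1|<\sigma\qquad\text{at good points.}
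\end{equation}

\emph{Step 4: conclusion.} Let $\mathcal B$ be the set of points in $\{0<W<\frac34\}$ that are not good. At a good level, the integral of $(1+|\nabla W|^2)\,d\tau$ over the curves $\Gamma_i$ with $i\geq2$ is at most $C\Theta$, by \eqref{eq:small}. At any other regular level, the integral over the whole level set is $\pi(1+\Theta)+4\mu\leq C\Theta$. Hence
\begin{equation}\label{eq:bad}
\int_{\mathcal B}\big(1+|\nabla W|^2\big)\,dx\leq C\delta .
\end{equation}
Part (a) follows from \eqref{eq:theta}, \eqref{eq:curve}, \eqref{eq:center} and \eqref{eq:bad}.

By \eqref{eq:good}, a point of the set in (b) either belongs to $\mathcal B$, or has $W=0$ and $\xi<1-\sigma$. Choose a good level $t'\in(0,\sigma/2)$ with $\Theta(t')\leq C\delta$. For small $\delta_0$ the region $K_{t'}$ contains $\{\xi<1-\sigma\}$. Also $W>t'$ on $K_{t'}$, except on a set of area $C\delta^2$. This proves (b).

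Similarly, a point of $\Omega$ with $\xi\geq1+\sigma$ belongs to $\mathcal B$ or to $\{W>t_*\}\setminus K_{t_*}$. The latter set has area at most $C\delta^2$. Since $|\Omega|\geq\pi(1-2\delta)$, part (c) follows.
\end{proof}

\subsection*{Proof of Proposition~\ref{pr:geom}}
The level curves of $W$ need not be graphs over the circle. We rearrange along rays to obtain graphs, and then truncate to make them Lipschitz.

\emph{Step 1: rearrangement.} Define
\[
V=\max\big\{\min\{W,\,1-\xi+\sigma\},\ 1-\xi-\sigma\big\},\qquad\psi=V+\xi-1,
\]
so that $|\psi|\leq\sigma$. Let $Z=\{0<V<\frac12\}$, and note that $0.4<\xi<1.1$ on $Z$. In Steps 1--3, gradients and measures on $Z$ refer to the variables $(\xi,\theta)$. Where $|\psi|<\sigma$ we have $V=W$, and elsewhere $\nabla\psi=0$ almost everywhere. So Lemma~\ref{le:level}(a) gives
\begin{equation}\label{eq:psi}
\iint_Z|\nabla\psi|^2\,d\xi\,d\theta\leq C\delta .
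\end{equation}

On the cylinder $\mathcal C=(0,\frac12)\times\T$, let $h(t,\theta)$ be the length of $\{\xi>0:V(\xi,\theta)>t\}$. Put $k=h+t-1$, so that $|k|\leq\sigma$. Define $\Pi:Z\to\mathcal C$ by $\Pi(\xi,\theta)=(V,\theta)$.

Along each ray, $V$ starts above $\frac12$ and ends below $0$. Hence for $\varphi\in C_c^\infty(\mathcal C)$,
\begin{gather*}
\int_{\mathcal C}\varphi=-\iint_Z(\varphi\circ\Pi)V_\xi,\qquad
\int_{\mathcal C}h\varphi_t=\iint_Z\varphi\circ\Pi,\\
\int_{\mathcal C}h\varphi_\theta=-\iint_Z(\varphi\circ\Pi)V_\theta .
\end{gather*}
The first identity is the fundamental theorem of calculus, and the second is Fubini's theorem. For the third, let $\widetilde\varphi(t,\theta)=\int_0^t\varphi$. The left side equals $\iint\widetilde\varphi_\theta(V,\theta)\,d\xi\,d\theta$, and the total $\theta$-derivative of $\widetilde\varphi(V,\theta)$ integrates to zero.

These identities say that the distributional derivatives $k_t$ and $k_\theta$ are the push-forwards under $\Pi$ of $-\psi_\xi\,d\xi\,d\theta$ and $\psi_\theta\,d\xi\,d\theta$. Thus $k$ has bounded variation, and
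\begin{equation}\label{eq:push}
|\nabla k|\leq\Pi_*\big(|\nabla\psi|\,d\xi\,d\theta\big)\qquad\text{as measures.}
\end{equation}

\emph{Step 2: splitting the gradient.} Let $N(t,\theta)\geq1$ count the solutions $\xi$ of $V(\xi,\theta)=t$. By the one-dimensional area formula and \eqref{eq:psi},
\[
\int_{\mathcal C}(N-1)=\iint_Z\big(|V_\xi|+V_\xi\big)=2\iint_Z(\psi_\xi-1)_+\leq\frac12\iint_Z\psi_\xi^2\leq C\delta .
\]
So the set $\mathcal M=\{N\geq2\}$ satisfies $|\mathcal M|\leq\int_{\mathcal M}N\leq C\delta$. Outside $\mathcal M$, the unique solution is $\xi=h(t,\theta)$.

Take a small $\kappa_1\leq\frac12$, to be fixed in Step 3. Let $Z_1$ be the part of $Z$ where $|\nabla\psi|\leq\kappa_1$ and $\Pi\notin\mathcal M$, and let $Z_2=Z\setminus Z_1$. Wherever $|\nabla\psi|\leq\kappa_1$ we have $|V_\xi|\geq\frac12$. Hence
\[
|Z_2|\leq\kappa_1^{-2}\iint_Z|\nabla\psi|^2+2\int_{\mathcal M}N\leq C\kappa_1^{-2}\delta .
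\]
On $Z_1$ the map $\Pi$ is injective, with Jacobian $|V_\xi|\geq\frac12$. Splitting \eqref{eq:push} between $Z_1$ and $Z_2$, and using Cauchy--Schwarz on $Z_2$, we get
\begin{equation}\label{eq:split}
|\nabla k|\leq f\,dt\,d\theta+\gamma,\qquad0\leq f\leq2\kappa_1,\qquad\int_{\mathcal C}f^2\leq C\delta,
\end{equation}
where $\gamma$ is a positive measure of mass at most $C\delta/\kappa_1$.

\emph{Step 3: Lipschitz truncation.} Extend $k$, $f$ and $\gamma$ to be doubly periodic, by even reflection in $t$. Let $M$ denote the Hardy--Littlewood maximal operator. We use the standard fact (see \cite[Section 5.3]{AFP}) that, outside a null set, a function of locally bounded variation satisfies
\[
|k(a)-k(a')|\leq C|a-a'|\big(M|\nabla k|(a)+M|\nabla k|(a')\big).
\]
By \eqref{eq:split}, $k$ is $C\kappa_1$-Lipschitz on the set $\mathcal G=\{M\gamma\leq\kappa_1\}$, after removal of a null set. Fix $\kappa_1$ so that this Lipschitz constant is at most $\kappa_2:=\min\{\kappa,\frac12\}$. From now on $C$ absorbs $\kappa_1$. The weak type inequality for $M$ gives $|\mathcal C\setminus\mathcal G|\leq C\delta$.

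Extend $k|_{\mathcal G}$ by McShane's formula, and truncate at $\pm\sigma$. This produces a periodic $\kappa_2$-Lipschitz function $\widetilde k$ with $|\widetilde k|\leq\sigma$. Almost everywhere on $\mathcal G$, its gradient equals the approximate gradient of $k$. That gradient has size at most $f+\gamma_a$, where $\gamma_a$ is the density of the absolutely continuous part of $\gamma$. Therefore
\[
\int_{\mathcal C}|\nabla\widetilde k|^2\leq|\mathcal C\setminus\mathcal G|+\int_{\mathcal C}\min\{1,f+\gamma_a\}^2\leq C\delta .
\]
Let $\overline p$ be the mean of $\widetilde k(0,\cdot)$, and define $p=\widetilde k(0,\cdot)-\overline p$. Then $\|p'\|_\infty\leq\kappa$ and $|p|\leq2\sigma$. The trace inequality on the cylinder gives $[p]^2\leq C\delta$.

\emph{Step 4: the exceptional set.} Put $\widetilde h=1-t+\widetilde k$, so that $-\frac32\leq\widetilde h_t\leq-\frac12$. The set $\mathcal X=\mathcal M\cup(\mathcal C\setminus\mathcal G)$ has measure at most $C\delta$, and
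\begin{equation}\label{eq:key}
\text{for }(t,\theta)\in\mathcal C\setminus\mathcal X:\qquad V(\xi,\theta)=t\iff\xi=\widetilde h(t,\theta).
\end{equation}

First we bound $\overline p$ from below. Suppose $V>0$ at a point with $\xi\geq\widetilde h(0,\theta)$. Then $\xi\geq1-\sigma$, so $V\leq2\sigma$ and the point lies in $Z$. By \eqref{eq:key} and the strict monotonicity of $\widetilde h$, the point is sent by $\Pi$ into $\mathcal X$. Such points have measure at most $|Z_2|+2|\mathcal X|\leq C\delta$. On the other hand, $\{V>0\}$ contains the set in Lemma~\ref{le:level}(c). Thus the region $\{\xi<\widetilde h(0,\theta)\}$, whose area is $\pi(1+\overline p)$, has area at least $\pi-C\delta$. That is, $\overline p\geq-C\delta$.

On $E$ we have $W<d/10\leq0.12$. By Lemma~\ref{le:level}(b), all points of $E$ outside a set of area $C\delta$ satisfy $W\geq1-\xi-\sigma$, and hence $V\leq W<d/10$. We estimate the area of $\{x\in\Omega_p:V<d/10\}$ by considering three regions.
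\begin{itemize}
\item If $\xi\leq\widetilde h(\frac12,\theta)$, then $V\geq\frac12-2\sigma>d/10$. This region contributes nothing.
\item The part of $\Omega_p$ where $\xi\geq\widetilde h(0,\theta)=1+p+\overline p$ has area at most $C\delta$.
\item Otherwise $\xi=\widetilde h(t,\theta)$ for a unique $t\in(0,\frac12)$, and $dx\leq\frac34dt\,d\theta$. Unless $(t,\theta)\in\mathcal X$, we have $V=t$, while
\[
d=\widetilde h(0,\theta)-\widetilde h(t,\theta)-\overline p\leq\tfrac32t+C\delta .
\]
So $V<d/10$ forces either $(t,\theta)\in\mathcal X$ or $t\leq C\delta$.
\end{itemize}
Altogether $|E|\leq C\delta$. Lastly, $\nabla W=0$ almost everywhere on $\{W=0\}$, and so Lemma~\ref{le:level}(a) gives $\int_E|\nabla W|^2\,dx\leq C\delta+C|E|\leq C\delta$. \qed

\section{\bf Dirichlet eigenvalues --- proof of Theorem~\ref{th:main}}\label{sec:proof}

The inequality $G_*\leq\Gopt$ comes from taking $n=1$ and $\beta=0$ in the definition of $\Gopt$. The heart of the upper bound is the estimate
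\begin{equation}\label{eq:near}
S_n^B(\Omega)\leq(1+C\delta)S_n
\end{equation}
for smooth bounded sets that satisfy \eqref{eq:hyp}.

\subsection*{The trial functions}
Take $p$ and $E$ from Proposition~\ref{pr:geom}, and $T$, $U$, $\mathcal E$ from Proposition~\ref{pr:map}. Define a cutoff on the disk by
\[
\chi(y)=\min\Big\{1,\ \frac{20\,W(T^{-1}y)}{1-|y|^2}\Big\}.
\]
By \eqref{eq:dist}, the set $E'=\{\chi<1\}$ is contained in $T(E)$. On $E'$ we have $(1-|y|^2)|\nabla\chi|\leq C(1+|\nabla W|\circ T^{-1})$, and elsewhere $\nabla\chi=0$ almost everywhere. Proposition~\ref{pr:geom} and Lemma~\ref{le:density} therefore give
\begin{equation}\label{eq:chi}
|E'|\leq C\delta,\qquad\int_\D|\nabla\chi|^2\rho\,dy\leq C\delta S_n .
\end{equation}

The quotient $u_j/(1-|y|^2)$ is smooth on the closed disk. So $\chi u_j$ and $\chi^2u_j$ are Lipschitz and vanish on $\partial\D$, and \eqref{eq:ims} applies. Let $v_j=U(\chi u_j)$, extended by zero outside $\Omega_p$. This function is Lipschitz on $\R^2$ and vanishes wherever $W$ does. Hence $v_j\in H^1_0(\Omega)$. Since $U$ is unitary and $0\leq\chi\leq1$, Bessel's inequality shows that $v_1,\dots,v_n$ satisfy the hypothesis of Lemma~\ref{le:var}.

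That lemma, combined with \eqref{eq:form} and \eqref{eq:ims}, yields
\[
S_n^B(\Omega)\leq S_n+R_1+R_2+R_3,
\]
where
\begin{align*}
R_1&=\sum_{j=1}^n\big(\lambda_n^B(\Omega)-\lambda_j^B(\D)\big)\int_\D(1-\chi^2)|u_j|^2\,dy,\\
R_2&=\int_\D|\nabla\chi|^2\rho\,dy,\\
R_3&=\sum_{j=1}^n\int_\D\mathcal E\big(D(\chi u_j)\big)\,dy .
\end{align*}

By \eqref{eq:lower} and \eqref{eq:single} we have $\lambda_n^B(\Omega)-\lambda_j^B(\D)\leq Cn$. Thus
\[
R_1\leq Cn\,|E'|\sup\rho\leq C\delta S_n,
\]
by Lemma~\ref{le:density}. The bound $R_2\leq C\delta S_n$ is part of \eqref{eq:chi}. For $R_3$, note that $D(\chi u_j)=Du_j$ almost everywhere outside $E'$, and that $\mathcal E$ is bounded and vanishes for $|y|\leq\frac12$. Hence
\[
R_3\leq\sum_{j=1}^n\int_\D\mathcal E(Du_j)\,dy+C\int_{E'\cap\{|y|\geq1/2\}}\big(\rho_1+|\nabla\chi|^2\rho\big)\,dy\leq C\delta S_n,
\]
by \eqref{eq:error}, \eqref{eq:chi} and Lemma~\ref{le:density}. This proves \eqref{eq:near}.

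\subsection*{General open sets}
For $\delta>\delta_0$, estimate \eqref{eq:far} implies \eqref{eq:near} with a larger absolute constant. So \eqref{eq:near} holds for every $\delta>0$.

Now let $\Omega$ be any open set of area $\pi$. Exhaust it by bounded smooth open sets $\Omega_k$. Then $\lambda_1^0(\Omega_k)\to j_0^2G_*(\Omega)$, and $S_n^B(\Omega)\leq S_n^B(\Omega_k)$ by domain monotonicity. Applying \eqref{eq:near} and \eqref{eq:far} to $\Omega_k$ and passing to the limit, we obtain
\[
\Gopt\leq\min\big\{1+C(G_*-1),\ 5.43\,G_*\big\}.
\]
Scale invariance removes the normalization of the area. Put $C_*=C+1$. Then $\Gopt\leq\widehat G$, and the inequality is strict unless $G_*=1$.

\subsection*{Concave functionals and the equality statement}
The increasing sequences $a_j=\lambda_j(\Omega,\beta)A/\Gopt$ and $b_j=\pi\lambda_j(\D,\beta)$ satisfy $\sum_{j\leq m}a_j\leq\sum_{j\leq m}b_j$ for every $m$. Concavity gives $\Phi(a_j)-\Phi(b_j)\leq\Phi'_+(b_j)(a_j-b_j)$, and the weights $\Phi'_+(b_j)$ are nonnegative and nonincreasing in $j$. Summation by parts yields
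\[
\sum_{j=1}^n\Phi(a_j)\leq\sum_{j=1}^n\Phi(b_j).
\]
Replacing $\Gopt$ by $\widehat G$ cannot increase the left side. It strictly decreases the left side if $G_*>1$ and $\Phi$ is strictly increasing. Since $\widehat G=1$ for a disk, the theorem is proved. \qed

\subsection*{Proof of Corollary~\ref{co:pauli}}
The Dirichlet--Pauli operator is the direct sum of $H-B$ and $H+B$; see \cite{LS15}. So on a set of area $\pi$, the first $n$ shifted eigenvalues have sum
\[
\min_{0\leq m\leq n}\Big(S_m^B(\Omega)+S_{n-m}^B(\Omega)+2B(n-m)\Big),
\]
where $S_0^B=0$. Because $\Gopt\geq1$, each expression in the minimum is at most $\Gopt$ times its value for the disk. Now argue as in the preceding paragraph. \qed

\section{\bf Perturbations of the disk}\label{sec:pert}

\subsection*{Proof of Corollary~\ref{co:near}}
After rescaling to area $\pi$, the domain becomes $\Omega_p$ with $p=\pi(1+P)^2/A-1$. This function has mean zero, and $\|p'\|_\infty\leq\kappa$ when $\e_0$ is small. The quantity $[p]^2$ is a constant multiple of
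\[
\iint\frac{|p(\theta)-p(\theta')|^2}{|e^{i\theta}-e^{i\theta'}|^2}\,d\theta\,d\theta',
\]
and so $[p]\leq C[P]$. Apply Lemma~\ref{le:var} to the orthonormal functions $Uu_1,\dots,Uu_n$. Then \eqref{eq:form} and \eqref{eq:error} give $S_n^B(\Omega_p)\leq(1+C[p]^2)S_n$. \qed

\subsection*{Proof of Theorem~\ref{th:two}}
Let $a=1/g\in(\frac12,1)$, and define
\[
\Omega_k=\{\xi<1+(1-a)\cos k\theta\},\qquad\Omega_\infty=\{\xi<a\}.
\]
Each $\Omega_k$ is smooth and starlike, has area $\pi$, and contains the disk $\Omega_\infty$. The factor $G_0(\Omega_k)-1$ is a positive multiple of $k^2$, so that $G(\Omega_k)\to\infty$.

We claim that for fixed $n$ and $B$,
\begin{equation}\label{eq:conv}
S_n^B(\Omega_k)\to S_n^B(\Omega_\infty).
\end{equation}
Domain monotonicity gives $S_n^B(\Omega_k)\leq S_n^B(\Omega_\infty)$. Hence every subsequence has a further subsequence along which the first $n$ eigenfunctions, extended by zero, converge weakly in $H^1$ and strongly in $L^2$. The indicator functions of $\R^2\setminus\Omega_k$ converge weak-$*$ to a function that is positive on $\{\xi>a\}$. The limits of the eigenfunctions therefore vanish on that set, and form an orthonormal system in $H^1_0(\Omega_\infty)$. Lower semicontinuity and Lemma~\ref{le:var} now give \eqref{eq:conv}. In particular, $G_*(\Omega_k)\to1/a=g$.

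Fix $\vartheta\in(a,1)$, and choose $\varphi\in C_c^\infty(\D)$ with $0\leq\varphi\leq1$ and $\|\varphi\|^2=\vartheta\pi$. Take $B=2n/\vartheta$. On $\D$, Lemma~\ref{le:landau}(b) applies with $\nu=1$. On $\Omega_\infty$, Lemma~\ref{le:landau}(a) applies with $\nu=\vartheta/a\in(1,2)$, where $\ell(\nu)=3\nu-2$. Thus
\[
\liminf_{k\to\infty}\Gopt(\Omega_k)\geq\frac{S_n^B(\Omega_\infty)}{S_n}\geq\frac{B\,(3-2a/\vartheta)}{B+\|\nabla\varphi\|^2/\|\varphi\|^2}.
\]
Letting $n\to\infty$ and then $\vartheta\to1$ gives the lower bound $3-2/g$. This number exceeds $g$ by $(g-1)(2-g)/g>0$.

Finally, Theorem~\ref{th:main} applied to the domains $\Omega_k$ forces $C_*(g-1)\geq2-2/g$, that is, $C_*\geq2/g$. Letting $g\to1$ shows that $C_*\geq2$. \qed

\end{document}
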